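\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Pauli blocking of light scattering beyond the weak-probe limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve exactly for the light scattered by a trapped ideal Fermi gas that has been exposed to a short, off-resonant pulse of arbitrary strength, including collective scattering and dipole-dipole forces. We prove that a large cloud of $N$ atoms loses its Pauli blocking at a dose of order $N^{-1/6}$ photons per atom, rather than one. We obtain the full crossover, and we identify pulse timings for which the blocking survives any dose.
\end{abstract}

\maketitle

The exclusion principle suppresses the scattering of light by a degenerate gas of fermionic atoms, because a recoiling atom may find its final state occupied \cite{Juha,Busch}. DeMarco and Jin calculated the angular dependence of this effect in a harmonic trap \cite{DJ}, Shuve and Thywissen gave the semiclassical formula now used to analyze data \cite{ST}, and three experiments have observed the suppression \cite{Deb,Margalit,Sanner}. The theory has also been extended to short pulses \cite{Wong}, to cooperative decay in two dimensions \cite{Bilitewski}, and to arrays of tight traps \cite{Wang}. The formulas of Refs.~\cite{DJ,ST} assume that the probe leaves the gas undisturbed, and the usual requirement is that less than one photon be scattered per atom \cite{ST}. The loss of blocking at larger doses has been observed and attributed to the recoil of individual atoms \cite{Margalit,Sanner}. However, a cloud dense enough to show blocking has a resonant optical depth of order $N^{1/3}$. At a fixed number of scattered photons, the resulting collective forces are not reduced by detuning the light. Here we remove the weak-probe assumption for short pulses and keep these forces to all orders in the dose.

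We consider spin-polarized, noninteracting fermions of mass $m$ in grand-canonical equilibrium, with mean number $N$ and trap frequencies $(\omega_x,\omega_y,\omega_z)=(\omega_r,\omega_r,\lambda\omega_r)$. The Fermi energy is $E_F=k_BT_F=\hbar^2k_F^2/2m=\hbar\omega_r(6\lambda N)^{1/3}$, and the radial size of the cloud is $L=(2E_F/m\omega_r^2)^{1/2}$. A plane-wave pulse with wave vector ${\bf k}$ and polarization ${\bf e}$ drives a cycling transition, with recoil energy $E_R=\hbar^2k^2/2m$. We specify its strength by the dose $\nu$, the mean number of photons that an isolated atom would scatter. The gas then evolves in the trap for a time $t$, after which a second pulse measures the scattering. For numerical estimates we use the $^{40}$K cloud of Ref.~\cite{DJ}, with $N=10^6$, $\omega_r=2\pi\times400$~Hz, $\lambda=0.1$, $E_F=84\hbar\omega_r$, and $E_R=21\hbar\omega_r$.

We begin with the effect of the first pulse. At large detuning the excited state can be eliminated from the master equation for atoms coupled to the radiation field \cite{Lehmberg,Pichler}. We assume that the pulse is so short that the atoms do not move while it is on. The motional state $\varrho$ then obeys
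\begin{equation}
\frac{d\varrho}{d\nu}=\frac{i}{2}\Big[\sum_{i\ne j}W({\bf r}_i-{\bf r}_j),\varrho\Big]
+\int d\hat n\,w(\hat n)\Big(\rho_{\bf q}\varrho\rho_{\bf q}^\dagger-\tfrac12\{\rho_{\bf q}^\dagger\rho_{\bf q},\varrho\}\Big).
\label{master}
\end{equation}
Here $\hat n$ is the direction of the scattered photon, ${\bf q}={\bf k}-k\hat n$, $\rho_{\bf q}=\sum_je^{i{\bf q}\cdot{\bf r}_j}$, and $w(\hat n)=\frac{3}{8\pi}(1-|\hat n\cdot{\bf e}|^2)$ is the dipole pattern. The light-induced interaction is $W({\bf r})={\rm Re}\,G({\bf r})\cos({\bf k}\cdot{\bf r})$, where
\begin{equation}
G({\bf r})=\frac32\Big[1+\frac{({\bf e}^*\!\cdot\nabla)({\bf e}\cdot\nabla)}{k^2}\Big]\frac{e^{ikr}}{kr}
=4\pi w(\hat r)\frac{e^{ikr}}{kr}+O\big((kr)^{-2}\big).
\label{green}
\end{equation}
This function is even, and ${\rm Im}\,G({\bf r})=\int d\hat n\,w\,e^{ik\hat n\cdot{\bf r}}$. Equation~(\ref{master}) is the model for everything proved below. We return to its range of validity at the end.

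All operators in Eqn.~(\ref{master}) are functions of position. As in other treatments of frozen atoms \cite{Robicheaux,Badurina}, the matrix element of $\varrho$ between configurations $X=\{{\bf r}_i\}$ and $X'=\{{\bf r}_i'\}$ is therefore multiplied by $e^{\nu\Lambda(X,X')}$, with
\begin{align}
\Lambda(X,X')={}&\sum_{i,j}\Big[J({\bf r}_i-{\bf r}_j')-\tfrac12J({\bf r}_i-{\bf r}_j)-\tfrac12J({\bf r}_i'-{\bf r}_j')\Big]\nonumber\\
&+\frac i2\sum_{i\ne j}\big[W({\bf r}_i-{\bf r}_j)-W({\bf r}_i'-{\bf r}_j')\big]
\label{Lambda}
\end{align}
and $J({\bf r})=e^{i{\bf k}\cdot{\bf r}}\,{\rm Im}\,G({\bf r})$. Note that ${\rm Re}\,\Lambda=-\frac12\int d\hat n\,w|\rho_{\bf q}(X)-\rho_{\bf q}(X')|^2\le0$ and $\Lambda(X,X)=0$.

To find the $j$-body density matrix $\rho_j(R;R')$, with $R=({\bf r}_1,\dots,{\bf r}_j)$, we trace over the remaining atoms. These spectators have the same positions in $X$ and $X'$, so the terms of Eqn.~(\ref{Lambda}) that involve two spectators cancel. The terms that couple a spectator at ${\bf y}$ to atom $i$ add up to $i[\phi({\bf r}_i-{\bf y})-\phi({\bf r}_i'-{\bf y})]$, where
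\begin{equation}
\phi({\bf r})=W({\bf r})+{\rm Im}\,J({\bf r})={\rm Re}\big[G({\bf r})e^{-i{\bf k}\cdot{\bf r}}\big].
\end{equation}
Each spectator thus contributes a pure phase factor $1+g({\bf y})$, with
\begin{equation}
g=e^{i\theta}-1,\qquad
\theta({\bf y})=\nu\sum_{i=1}^j\big[\phi({\bf r}_i-{\bf y})-\phi({\bf r}_i'-{\bf y})\big].
\label{theta}
\end{equation}
We expand the product of these factors in powers of $g$. The term of order $l$ contains the initial $(j+l)$-body density matrix. By Wick's theorem this is a determinant of the one-body matrix $F=[e^{(H-\mu)/k_BT}+1]^{-1}$, where $H$ is the trap Hamiltonian. Hence
\begin{align}
\rho_j(R;R')&=e^{\nu\Lambda(R,R')}\,{\cal D}[g,F],\label{exact}\\
{\cal D}[g,F]&=\sum_{l=0}^\infty\frac1{l!}\int d^{3l}Y\,g({\bf y}_1)\cdots g({\bf y}_l)\,\det F(R,Y;R',Y)\nonumber\\
&=\det(1+gF)\,\det\big[K({\bf r}_i,{\bf r}_{i'}')\big]_{i,i'=1}^j,\qquad K=F(1+gF)^{-1}.
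\label{minor}
\end{align}
In the series, the rows of the determinant are labeled by the points $(R,Y)$ and the columns by $(R',Y)$. The last line is Fredholm's formula for this series, and is understood by continuity if $1+gF$ is singular. (Lenard found the same structure for impenetrable bosons \cite{Lenard}, and spectators factorize similarly in dissipative Ising models \cite{FossFeig}.) Equations~(\ref{exact}) and (\ref{minor}) hold for every $N$, every temperature including zero, and every dose.

We now turn to the second pulse. The intensity scattered with recoil $\hbar\Delta{\bf k}$, relative to that from $N$ independent atoms, is $S(\Delta{\bf k},t)=\langle\rho_{\Delta\bf k}^\dagger\rho_{\Delta\bf k}\rangle_t/N$. This pulse need not be weak either, since Eqn.~(\ref{master}) conserves all functions of position. Harmonic motion turns $\Delta{\bf k}\cdot{\bf r}$ into ${\bf a}\cdot{\bf r}-i{\bf b}\cdot\nabla$, with components
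\begin{equation}
a_\alpha=\Delta k_\alpha\cos\omega_\alpha t,\qquad b_\alpha=\frac{\hbar\Delta k_\alpha}{m\omega_\alpha}\sin\omega_\alpha t .
\end{equation}
The exponential $\exp(i{\bf a}\cdot{\bf r}+{\bf b}\cdot\nabla)$ maps $\psi({\bf r})$ to $e^{i{\bf a}\cdot({\bf r}+{\bf b}/2)}\psi({\bf r}+{\bf b})$, so that
\begin{equation}
S(\Delta{\bf k},t)=1+\frac1N\int d^3r_1d^3r_2\,e^{i{\bf a}\cdot({\bf r}_1-{\bf r}_2)}
\rho_2\Big({\bf r}_1+\frac{\bf b}2,{\bf r}_2-\frac{\bf b}2;\,{\bf r}_1-\frac{\bf b}2,{\bf r}_2+\frac{\bf b}2\Big).
\label{S}
\end{equation}
Together with Eqn.~(\ref{exact}), this is the exact blocking factor at any dose. For $\nu=0$ it becomes
\begin{equation}
S=\frac1N\sum_{{\bf i},{\bf n}}f_{\bf i}(1-f_{\bf n})\,\big|\langle{\bf n}|e^{i\Delta{\bf k}\cdot{\bf r}}|{\bf i}\rangle\big|^2+\frac{|\langle\rho_{\Delta\bf k}\rangle|^2}{N},
\label{weak}
\end{equation}
where $f_{\bf i}$ is the occupation of trap level ${\bf i}$. The first term is the frequency-integrated result of Ref.~\cite{DJ}, and the second is coherent forward diffraction.

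One consequence is immediate. If ${\bf b}=0$, then $R=R'$ in Eqn.~(\ref{S}), both $\Lambda$ and $g$ vanish, and Eqn.~(\ref{weak}) holds exactly at any dose. For $\Delta{\bf k}$ in the radial plane this happens at every multiple of $\pi/\omega_r$. It remains true for a train of pulses with this spacing, because each pulse conserves the distribution of radial positions and each interval only inverts it. The gas can thus be heated far above $T_F$ and still show its original Pauli blocking. This is an instance of stroboscopic back-action evasion \cite{Braginsky,Wade}.

At all other delays the blocking is fragile. To state the result we set $k=1$, introduce the small parameter
\begin{equation}
\epsilon=\frac1{kL}=\frac12\Big(\frac{E_F}{E_R}\Big)^{1/2}(6\lambda N)^{-1/3},
\end{equation}
and write ${\bm\xi}=\epsilon{\bf r}$ for position on the scale of the cloud. Let $f({\bm\xi},{\bf p})$ be the Fermi-Dirac function of the classical energy $E_Rp^2+E_F(\xi_x^2+\xi_y^2+\lambda^2\xi_z^2)$, and define
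\begin{align}
{\cal F}({\bm\xi},{\bf z})&=\int\frac{d^3p}{(2\pi)^3}\,f({\bm\xi},{\bf p})\,e^{i{\bf p}\cdot{\bf z}},\qquad
\Sigma({\bm\xi},{\bf q})=\int\frac{d^3p}{(2\pi)^3}\,f({\bm\xi},{\bf p})[1-f({\bm\xi},{\bf p}+{\bf q})],\\
\chi({\bm\xi},{\bf z})&=8\pi^2\int d\hat n\,w(\hat n)^2\,(1-\cos{\bf q}\cdot{\bf z})\int_0^\infty d\sigma\,\Sigma({\bm\xi}-\sigma\hat n,{\bf q}).
\label{chi}
\end{align}
The function ${\cal F}$ is real and even in ${\bf z}$, and $\chi$ is bounded and strictly positive for ${\bf z}\neq0$. Our main result is the following.

{\it Let $N\to\infty$ with $\lambda$, $T/T_F>0$, $E_R/E_F$, $\Delta{\bf k}/k$, and $\omega_rt$ fixed, and suppose that ${\bf B}={\bf b}/L$, which is then also fixed, is not zero. Let the dose be bounded, with $\nu^2kL\to u$ and $0\le u\le\infty$. Then $S(\Delta{\bf k},t)$ converges to}
\begin{equation}
S_u=1-\frac{\int d^3\xi\,d^3z\,\cos({\bf a}\cdot{\bf z})\,{\cal F}_u({\bm\xi}+{\bf B}/2,{\bf z})\,{\cal F}_u({\bm\xi}-{\bf B}/2,{\bf z})}{\int d^3\xi\,{\cal F}({\bm\xi},0)},
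\qquad {\cal F}_u={\cal F}e^{-u\chi},
\label{main}
\end{equation}
{\it where $S_\infty=1$. For finite $u$, the one-body density matrix $\rho_1({\bm\xi}/\epsilon+{\bf z}/2;{\bm\xi}/\epsilon-{\bf z}/2)$ just after the pulse converges to ${\cal F}_u({\bm\xi},{\bf z})$.}

Equation~(\ref{main}) has a simple meaning. The factor $e^{-u\chi}$ is the characteristic function of a Poisson number of momentum kicks $\pm\hbar{\bf q}$, with both signs equally likely. In ordinary units, the mean number of kicks received by an atom at ${\bf r}$ is
\begin{equation}
M({\bf r})=\frac{\nu^2}{2}\int d\hat n\,w(\hat n)\,(1-|\hat n\cdot{\bf e}|^2)\,D({\bf r},\hat n),\qquad
D({\bf r},\hat n)=\frac{6\pi}{k^2}\int_0^\infty ds\,\Sigma({\bf r}-s\hat n,{\bf q}).
\label{kicks}
\end{equation}
Here $\Sigma$ is the local density times the local blocking factor, so $D$ is a Pauli-blocked resonant optical depth along the ray that arrives at ${\bf r}$. The kicks come from the gratings formed by the probe and the light scattered by other atoms. Let $f_t$ be the distribution obtained by applying these kicks to $f$ and then following the classical motion for a time $t$. Two phase-space points that differ by $(0,\Delta{\bf k})$ at time $t$ differ initially by $(-{\bf B},{\bf a})$. A Fourier transform in ${\bf z}$ therefore gives
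\begin{equation}
S_u=\frac{\int d^3\xi\,d^3p\,f_t({\bm\xi},{\bf p})\,[1-f_t({\bm\xi},{\bf p}+\Delta{\bf k})]}{\int d^3\xi\,d^3p\,f({\bm\xi},{\bf p})}.
\end{equation}
At $u=0$ this is the formula of Ref.~\cite{ST}, and $S_0<1$. The weak-probe theory is thus correct for $\nu\ll N^{-1/6}$, while for bounded $\nu\gg N^{-1/6}$ no blocking remains. In particular, any fixed dose, however small, erases the blocking in a sufficiently large cloud.

The mechanism is related to heating by reabsorption \cite{Castin} and to collective recoil \cite{Ayllon}. Kicks of both signs are known from short-pulse superradiance in condensates \cite{Schneble,Zobay}. What is new here, to our knowledge, is the exact many-fermion solution, the resulting law for the blocking factor, and the Pauli suppression of the collective kicks themselves through $\Sigma$.

We prove Eqn.~(\ref{main}) in four steps. Below, $C$ and $c$ denote positive constants independent of $N$, and $h({\bf r})=(1+r)^{-4}$. The first step concerns the initial state. Write $F({\bf r}+{\bf z}/2,{\bf r}-{\bf z}/2)={\cal F}^\epsilon(\epsilon{\bf r},{\bf z})$. We claim that ${\cal F}^\epsilon\to{\cal F}$ in the Schwartz sense, i.e., uniformly after taking any derivatives and multiplying by any polynomial. The identity
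\begin{equation}
\frac1{e^x+1}=\int_{-\infty}^\infty dv\,\frac{e^{-(1/2+iv)x}}{2\cosh\pi v}
\end{equation}
expresses $F$ through the operators $e^{-\beta H}$ with $\beta=(1/2+iv)/k_BT$. By Mehler's formula their Wigner functions are
\begin{equation}
\prod_\alpha{\rm sech}\Big(\frac{\beta\hbar\omega_\alpha}2\Big)\exp\Big[-\frac{2H_\alpha}{\hbar\omega_\alpha}\tanh\Big(\frac{\beta\hbar\omega_\alpha}2\Big)\Big],
\end{equation}
where $H_\alpha$ is the classical energy of axis $\alpha$. Since $\hbar\omega_\alpha/k_BT=O(\epsilon)$, these gaussians converge to the classical Boltzmann factors. For $x>0$ we have ${\rm Re}\tanh(x+iy)\ge\tanh x$, so their decay is uniform in $v$ and $\epsilon$. Also $|\cosh(x+iy)|^2=\sinh^2x+\cos^2y$ can be small only when $|v|\ge c/\epsilon$, and it is always at least $c\epsilon^2$. The coefficients and prefactors are therefore bounded by powers of $1+|v|$, and dominated convergence proves the claim for any convergent fugacity. The fugacity does converge at fixed $T/T_F$, because it is determined by the increasing function $\epsilon^3N=\int d^3\xi\,{\cal F}^\epsilon({\bm\xi},0)$. In particular,
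\begin{equation}
|F({\bf r},{\bf r}')|\le C\,h(\epsilon{\bf r})\,h({\bf r}-{\bf r}'),\qquad 0\le F\le 1-c,
\label{decay}
\end{equation}
where the second bound is an operator inequality and uses $T>0$.

The second step shows that only nearby pairs contribute to Eqn.~(\ref{S}). Choose a radius $r_0\geq1$. Define $\theta_0$ as in Eqn.~(\ref{theta}), but with $\phi$ replaced by the function $\phi_0$ that equals $\phi$ for $r>r_0$ and vanishes otherwise. Put $g_0=e^{i\theta_0}-1$ and $g_1=g-g_0$. Then $|g_0|\le|\theta_0|\le C\nu/r_0$. Also $|g_1|\le2$, and $g_1$ vanishes outside the balls of radius $r_0$ around the four points of $R$ and $R'$.

The convolution of $h$ with itself is at most $Ch$. Since $\nu$ is bounded, we can fix $r_0$ so large that $|\theta_0|\le1/2$ and the series $K_0=F(1+g_0F)^{-1}=F-Fg_0F+\cdots$ converges, with
\begin{equation}
|K_0({\bf r},{\bf r}')-F({\bf r},{\bf r}')|\le C\nu\,h(\epsilon{\bf r})\,h({\bf r}-{\bf r}').
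\label{K0}
\end{equation}
From $1+gF=(1+g_1K_0)(1+g_0F)$ we get $K=K_0(1+g_1K_0)^{-1}$, and so
\begin{equation}
{\cal D}[g,F]=\det(1+g_0F)\,{\cal D}[g_1,K_0].
\label{split}
\end{equation}
To bound the first factor, let $A=F^{1/2}g_0F^{1/2}$. The relation $g_0+g_0^*=-|g_0|^2$ gives $(1+A)^\dagger(1+A)=1-Q$, with $Q=F^{1/2}g_0^*(1-F)g_0F^{1/2}\ge0$. Using Eqn.~(\ref{decay}) and $|g_0|\ge2|\theta_0|/\pi$, we find
\begin{equation}
|\det(1+g_0F)|^2\le e^{-{\rm Tr}\,Q}\le e^{-c\,{\rm Tr}\,F\theta_0^2}\le e^{-cV}\le1,\qquad
V={\rm Tr}\,[F\theta_0(1-F)\theta_0].
\label{detbound}
\end{equation}

For the second factor, let ${\bf z}={\bf r}_1-{\bf r}_2$. In Eqn.~(\ref{S}) the distance between the sets $R$ and $R'$ is $d=\min(|{\bf z}|,|{\bf b}|)$. If $d>4r_0$, the points in each term of the series for ${\cal D}[g_1,K_0]$ form two clusters, one around $R$ and one around $R'$. Matrix elements that link the clusters carry an extra factor of at most $Ch(d)$. The cluster around $R'$ labels two more columns than rows. Divide these columns by $h(d)$ and multiply these rows by $h(d)$. This divides the determinant by $h(d)^2$, while the entries of the row labeled ${\bf r}$ stay below $Ch(\epsilon{\bf r})$.

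Hadamard's inequality, with $\epsilon{\bf b}={\bf B}$ fixed, now bounds the term of order $l$ by
\begin{equation}
\frac{(l+2)^{(l+2)/2}}{l!}\Big(C\int|g_1|\Big)^l\,C\,h(\epsilon{\bf r}_1)\,h(\epsilon{\bf r}_2)\,h(d)^2 .
\label{hadamard}
\end{equation}
For $d\le4r_0$ the same bound holds without any rescaling. The sum over $l$ converges, so the integrand in Eqn.~(\ref{S}) is at most
\begin{equation}
C\,h(\epsilon{\bf r}_1)\,h(\epsilon{\bf r}_2)\,\big[h({\bf z})^2+h({\bf b})^2\big].
\label{dominate}
\end{equation}
Since $N\sim\epsilon^{-3}$ and $|{\bf b}|\sim\epsilon^{-1}$, pairs with $|{\bf z}|>Z$ contribute $O(Z^{-5}+\epsilon^5)$ to $S$. By dominated convergence, it is enough to find the limit of $\rho_2$ at fixed ${\bf z}$ and fixed ${\bm\xi}=\epsilon({\bf r}_1+{\bf r}_2)/2$.

The third step evaluates $V$ in this limit. With ${\bm\xi}_\pm={\bm\xi}\pm{\bf B}/2$ and ${\bf x}_\pm={\bm\xi}_\pm/\epsilon$,
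\begin{align}
\theta_0({\bf y})&=\nu\sum_\pm\pm\big[\phi_0({\bf x}_\pm+{\bf z}/2-{\bf y})-\phi_0({\bf x}_\pm-{\bf z}/2-{\bf y})\big],\label{theta0}\\
V&=\int d^3y\,F({\bf y},{\bf y})\,\theta_0({\bf y})^2-\int d^3y\,d^3\zeta\,|F({\bf y},{\bf y}+{\bm\zeta})|^2\,\theta_0({\bf y})\,\theta_0({\bf y}+{\bm\zeta}).
\end{align}
Because $|\phi_0|\le C/(1+r)$, Eqn.~(\ref{decay}) gives ${\rm Tr}\,F\theta_0^2=O(\nu^2/\epsilon)$. The same bounds, with $2|\theta_0\theta_0'|\le\theta_0^2+\theta_0'^2$, control three regions: $|{\bm\zeta}|>Z$, $|\epsilon{\bf y}|>Z$, and $|\epsilon{\bf y}-{\bm\xi}_\pm|<1/Z$. Their contributions to $\epsilon V/\nu^2$ vanish as $Z\to\infty$, uniformly for small $\epsilon$.

Outside these regions we write ${\bf x}_\pm-{\bf y}=s_\pm\hat n_\pm$ and ${\bf q}_\pm=\hat k-\hat n_\pm$, and use the far field in Eqn.~(\ref{green}):
\begin{equation}
\theta_0({\bf y}+{\bm\zeta})=\nu\sum_\pm\pm\frac{8\pi w(\hat n_\pm)}{s_\pm}\sin\Big(\frac{{\bf q}_\pm\cdot{\bf z}}2\Big)\sin(\Psi_\pm+{\bf q}_\pm\cdot{\bm\zeta})+O(\nu\epsilon^2),
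\end{equation}
where $\Psi_\pm=s_\pm(1-\hat k\cdot\hat n_\pm)$. The product of two such expressions contains terms with the phases $2\Psi_\pm$ and $\Psi_+\pm\Psi_-$. Each of these phases is $1/\epsilon$ times a fixed function of $\epsilon{\bf y}$. Their gradients with respect to ${\bf y}$ are $2{\bf q}_\pm$ and ${\bf q}_+\pm{\bf q}_-$, which vanish only on subsets of straight lines since ${\bf B}\ne0$. These terms disappear in the limit by the Riemann-Lebesgue lemma.

In the remaining terms the product of the two rapidly varying sines is replaced by $\frac12\cos({\bf q}_\pm\cdot{\bm\zeta})$. Parseval's identity gives ${\cal F}({\bm\xi}',0)-\int d^3\zeta\,{\cal F}({\bm\xi}',{\bm\zeta})^2\cos({\bf q}\cdot{\bm\zeta})=\Sigma({\bm\xi}',{\bf q})$. Finally, $d^3y/s^2=d\hat n\,d\sigma/\epsilon$ with $\sigma=\epsilon s$. Comparing with Eqn.~(\ref{chi}), we obtain
\begin{equation}
\frac{\epsilon V}{\nu^2}\longrightarrow2\big[\chi({\bm\xi}_+,{\bf z})+\chi({\bm\xi}_-,{\bf z})\big].
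\label{variance}
\end{equation}
If $u=\infty$, then $V\to\infty$ for every ${\bf z}\ne0$. Equations~(\ref{split})--(\ref{hadamard}) give $\rho_2\to0$, which proves $S\to1$.

The last step treats finite $u$, for which $\nu=O(\epsilon^{1/2})$. The prefactor $e^{\nu\Lambda(R,R')}$ tends to one, because $J$ is bounded and $W$ is evaluated at the distant points ${\bf z}\pm{\bf b}$. The near field is at most $C/r^3$, so $\int|g_1|=O(\nu\ln(1/\nu))\to0$. By Eqn.~(\ref{hadamard}), only the $l=0$ term of ${\cal D}[g_1,K_0]$ survives. In this $2\times2$ determinant the direct product is $O(h({\bf b})^2)$, and Eqn.~(\ref{K0}) gives the exchange product:
\begin{equation}
{\cal D}[g_1,K_0]\longrightarrow-{\cal F}({\bm\xi}_+,{\bf z})\,{\cal F}({\bm\xi}_-,{\bf z}).
\label{exchange}
\end{equation}
For the other factor we have $\|A\|=O(\nu)$ and ${\rm Tr}\,A^\dagger A\le{\rm Tr}\,F\theta_0^2=O(\nu^2/\epsilon)$. Expanding to second order in $A$, and then in $\theta_0$, gives
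\begin{equation}
\ln\det(1+g_0F)=i\,{\rm Tr}\,F\theta_0-\tfrac12V+O(\nu^3/\epsilon),
\label{cumulant}
\end{equation}
and the error vanishes.

It remains to show that the mean phase ${\rm Tr}\,F\theta_0$ also vanishes. By Eqn.~(\ref{theta0}) it is $\nu$ times a sum of two differences, each over the distance ${\bf z}$, of the function $\Phi({\bf r})=\int d^3y\,F({\bf y},{\bf y})\phi_0({\bf r}-{\bf y})$. Let ${\bf U}({\bm\xi})=\nabla_\xi{\cal F}^\epsilon({\bm\xi},0)$, and move the derivative in $\nabla\Phi$ onto the density. The $O(r^{-2})$ part of $\phi_0$ then contributes $O(1)$, and for bounded $\epsilon{\bf r}$
\begin{equation}
\nabla\Phi({\bf r})=\frac{4\pi}{\epsilon}\,{\rm Re}\int d\hat n\,w(\hat n)\int_{\epsilon r_0}^\infty d\sigma\,\sigma\,{\bf U}(\epsilon{\bf r}-\sigma\hat n)\,e^{i\sigma(1-\hat k\cdot\hat n)/\epsilon}+O(1).
\end{equation}
One integration by parts bounds the radial integral by $C\min[1,\epsilon/(1-\hat k\cdot\hat n)]$. The angular integral then gives $|\nabla\Phi|\le C\ln(1/\epsilon)$, so ${\rm Tr}\,F\theta_0=O(\nu\ln(1/\epsilon))\to0$.

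Equations~(\ref{variance})--(\ref{cumulant}) now show that $\rho_2\to-{\cal F}_u({\bm\xi}_+,{\bf z}){\cal F}_u({\bm\xi}_-,{\bf z})$, and inserting this in Eqn.~(\ref{S}) proves Eqn.~(\ref{main}). For $\rho_1$, Eqn.~(\ref{theta0}) has one term instead of two, the prefactor $e^{\nu[J({\bf z})-1]}$ tends to one, and the same steps give ${\cal F}_u$. This completes the proof.

The limiting formula predicts a large effect for realistic clouds. At the trap center and for $T\ll T_F$, the zero-temperature structure factor of a uniform Fermi gas gives
\begin{equation}
D(0,\hat n)=\frac{k_F^3\,\ell(\hat n)}{\pi k^2}\Big[x\sqrt{1-x^2}+\int_0^{\arcsin x}\!d\alpha\,\sin^4\alpha\Big],\qquad x=\frac q{2k_F}\le1,
\end{equation}
where $\ell(\hat n)$ is the cloud radius along $\hat n$. In the $^{40}$K example $k_F=2k$, $k_FL=168$, $\ell\ge L$, and $x\le1/2$. For a probe along $\hat x$, light scattered along $\hat y$ has $D\approx70$. With circular polarization, $\int d\hat n\,w\,(1-|\hat n\cdot{\bf e}|^2)\,q=0.906\,k$, and Eqn.~(\ref{kicks}) gives $M(0)>20\nu^2$. The collective kicks at the center therefore outnumber the $\nu$ ordinary recoils once $\nu$ exceeds $0.05$. At $\nu=0.2$ they are at least four times as frequent.

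The effect could be observed with the two-pulse sequence of Ref.~\cite{Sanner}, using a shorter first pulse and a delay that is a finite fraction of the trap period. Curves of $S$ for different atom numbers should collapse when plotted against $\nu^2kL$. Alternatively, time-of-flight images would show a momentum broadening that is quadratic in the dose. In the same example, the blocking in the radial plane should return at $t=\pi/\omega_r=1.25$~ms.

These predictions have limits. We have proved convergence but not a rate, so the numbers above are evaluations of the large-$N$ law, and that law assumes $T>0$. The large detuning and short duration behind Eqn.~(\ref{master}) are imposed before $N$ is taken large. We estimate, without proof, that they require a detuning much larger than $\Gamma D$, where $\Gamma$ is the natural linewidth, and a duration $\tau$ in the range
\begin{equation}
\frac\nu\Gamma\ll\tau\ll\min\Big(\frac{m}{\hbar kk_F},\ \frac{\hbar}{\nu DE_R}\Big).
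\end{equation}
These conditions avoid saturation, atomic motion, and superradiant gain. For $^{40}$K at $\nu=0.2$ the lower limit is about 5~ns. The upper limit is about 1~$\mu$s for $D\approx70$, and ten times shorter along the long axis of this cloud. Observing the revival requires comparable timing accuracy and a very harmonic trap. Long, weak pulses such as those of Ref.~\cite{Margalit} lie outside our treatment.

In conclusion, we have extended the theory of Pauli-blocked light scattering from a vanishing dose to short pulses of any strength. The exact solution shows that collective kicks, which are themselves Pauli suppressed, destroy the blocking at of order $N^{-1/6}$ photons per atom. It also shows that pulses synchronized with the trap evade this limit.

\begin{thebibliography}{99}
\bibitem{Juha} J. Javanainen and J. Ruostekoski, Phys. Rev. A {\bf 52}, 3033 (1995).
\bibitem{Busch} Th. Busch, J. R. Anglin, J. I. Cirac, and P. Zoller, Europhys. Lett. {\bf 44}, 1 (1998).
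\bibitem{DJ} B. DeMarco and D. S. Jin, Phys. Rev. A {\bf 58}, R4267 (1998); cond-mat/9807406.
\bibitem{ST} B. Shuve and J. H. Thywissen, J. Phys. B {\bf 43}, 015301 (2010); arXiv:0904.1727.
\bibitem{Deb} A. B. Deb and N. Kj{\ae}rgaard, Science {\bf 374}, 972 (2021).
\bibitem{Margalit} Y. Margalit, Y.-K. Lu, F. \c{C}. Top, and W. Ketterle, Science {\bf 374}, 976 (2021); arXiv:2103.06921.
\bibitem{Sanner} C. Sanner, L. Sonderhouse, R. B. Hutson, L. Yan, W. R. Milner, and J. Ye, Science {\bf 374}, 979 (2021); arXiv:2103.02216.
\bibitem{Wong} T. Wong, \"O. M\"ustecapl{\i}o\u{g}lu, L. You, and M. Lewenstein, Phys. Rev. A {\bf 62}, 033608 (2000).
\bibitem{Bilitewski} T. Bilitewski {\it et al.}, Phys. Rev. Lett. {\bf 128}, 093001 (2022); arXiv:2108.02819.
\bibitem{Wang} H. Wang, H. C. Orth, D. Xu, and E. J. Davis, arXiv:2609.15935.
\bibitem{Lehmberg} R. H. Lehmberg, Phys. Rev. A {\bf 2}, 883 (1970).
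\bibitem{Pichler} H. Pichler, A. J. Daley, and P. Zoller, Phys. Rev. A {\bf 82}, 063605 (2010).
\bibitem{Robicheaux} F. Robicheaux and S. Huang, Phys. Rev. A {\bf 99}, 013410 (2019).
\bibitem{Badurina} L. Badurina, C. Murgui, and R. Plestid, arXiv:2402.03421.
\bibitem{Lenard} A. Lenard, J. Math. Phys. {\bf 7}, 1268 (1966).
\bibitem{FossFeig} M. Foss-Feig, K. R. A. Hazzard, J. J. Bollinger, and A. M. Rey, Phys. Rev. A {\bf 87}, 042101 (2013).
\bibitem{Braginsky} V. B. Braginsky, Y. I. Vorontsov, and K. S. Thorne, Science {\bf 209}, 547 (1980).
\bibitem{Wade} A. C. J. Wade, J. F. Sherson, and K. M{\o}lmer, Phys. Rev. Lett. {\bf 115}, 060401 (2015).
\bibitem{Castin} Y. Castin, J. I. Cirac, and M. Lewenstein, Phys. Rev. Lett. {\bf 80}, 5305 (1998).
\bibitem{Ayllon} R. Ayllon {\it et al.}, Phys. Rev. A {\bf 100}, 023630 (2019); arXiv:1906.02000.
\bibitem{Schneble} D. Schneble, Y. Torii, M. Boyd, E. W. Streed, D. E. Pritchard, and W. Ketterle, Science {\bf 300}, 475 (2003).
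\bibitem{Zobay} O. Zobay and G. M. Nikolopoulos, Phys. Rev. A {\bf 73}, 013620 (2006).
\end{thebibliography}

\end{document}
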